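\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\word}[2]{\langle #1,#2\rangle}
\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Covering Point Sets by Aligned Disks:\\ Tight Bounds for Choosing the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the aligned $k$-center problem, $n$ points in the plane must be covered by $k$ congruent disks of minimum radius whose centers lie on one line. When the line has to be chosen, the fastest known algorithms date from 2009. They take $O(n^2\log^2 n)$ time if its orientation is prescribed, and $O(n^4\log^2 n)$ expected time if it is not.

We show that both exponents are conditionally optimal. Our results are (a) an $n^{2-o(1)}$ lower bound for a line of prescribed orientation; (b) an $n^{4-o(1)}$ lower bound for an arbitrary line; (c) lower bounds of $n^{2(d-1)-o(1)}$ and $n^{4(d-1)-o(1)}$ for the same problems in $\R^d$; and (d) an unconditional construction in which the feasible lines form $\Omega(n^4)$ connected components, with $k=16$. The time bounds hold under either the Formula-SAT hypothesis or the Orthogonal Vectors hypotheses. They do not use SETH or the 3SUM hypothesis, which have recently been refuted.
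\end{abstract}

\section{Introduction}

\mypara{The problem.}
Suppose that $k$ transmitters of equal range are to serve a set $P$ of $n$ \emph{clients} in the plane, and that they must share a straight supply line, such as a cable or a track. The \emph{aligned $k$-center} problem of Brass et al.~\cite{brass} asks for the smallest radius $\rho$ such that $k$ disks of radius $\rho$, centered on a common line $\ell$, cover $P$.

For given $\ell$ and $\rho$, the points of $\ell$ within distance $\rho$ of a client form an interval, the client's \emph{chord}. Covering the clients means piercing their chords. The \emph{greedy sweep} does so optimally: it repeatedly picks the leftmost right endpoint of a chord that has not yet been pierced.

\mypara{Choosing the line.}
If $\ell$ is part of the input, the best radius can be found in near-linear time~\cite{brass,wz}. We study the two scenarios in which $\ell$ is not given:

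(1) the line must be horizontal, but may lie at any height; or

(2) the line may have any position and orientation.

\noindent
Brass et al.\ solve (1) in $O(n^2\log^2 n)$ time and (2) in $O(n^4\log^2 n)$ expected time. Their algorithms move the line through an arrangement of circles, updating the greedy sweep at each of $O(n^2)$ or $O(n^4)$ events. To our knowledge, neither exponent has been improved since, and no lower bound has explained either one.

\mypara{Hardness assumptions.}
Our lower bounds on running time are conditional. The choice of assumption needs care, because the 3SUM hypothesis~\cite{av} and the Strong Exponential Time Hypothesis (SETH; see~\cite{mit,witness}) were both refuted in 2026. We use the following two. We know of no refutation of either, and either one suffices.

The \emph{Formula-SAT hypothesis}~\cite{ahvw} concerns AND/OR formulas over the literals of $N$ variables, with $2^{o(N)}$ leaves. It states that for no $\delta>0$ can their satisfiability be decided in time $O(2^{(1-\delta)N})$. Such formulas are far more expressive than the bounded-width clauses of SETH. Abboud et al.~\cite{ahvw} point out that a deterministic algorithm of this speed would show that $\mathsf{E}^{\mathsf{NP}}$ has no formulas of size $2^{o(N)}$.

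In the \emph{$T$-Orthogonal Vectors} problem ($T$-OV) we are given $T$ lists of $D$ vectors from $\{0,1\}^m$. We must select one vector from each list so that in every coordinate some selected vector has a zero. The \emph{OV hypotheses} state that for no fixed $T\geq 2$ and $\delta>0$ can this be done in time $D^{T-\delta}m^{O(1)}$; see~\cite{williams,gikw}.

\mypara{Our results.}
Under either assumption, there is no $O(n^{2-\eps})$ algorithm for scenario (1) and no $O(n^{4-\eps})$ algorithm for scenario (2), for any $\eps>0$ (Theorems~\ref{thm:hor} and~\ref{thm:any}). The algorithms of Brass et al.\ are then optimal up to subpolynomial factors.

The model is the word RAM, and our instances have integer coordinates of $O(\log n)$ bits. The bounds also apply to approximating the radius within a factor $1+n^{-c}$, for an absolute constant $c$. The number of disks is linear in the size of the formula being encoded, so formulas of polynomial size lead to instances with polylogarithmic $k$.

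In $\R^d$ we obtain the exponents $2(d-1)$ and $4(d-1)$ (Theorem~\ref{thm:dim}); we do not claim matching algorithms for $d\geq 3$. Without any assumption, we show that the set of feasible lines in the plane can have $\Omega(n^4)$ components even for constant $k$ (Theorem~\ref{thm:comp}).

The proofs treat the position of the latest piercing point as the register of a small machine. A group of chords can apply a monotone function to the register, and can add or subtract the local height of the line. The main obstacle in scenario (2) is that the sweep moves in one direction only. The heights at the two ends of the instance hold the two halves of a truth assignment, but the sweep cannot go back and forth between them. We recover single variables from the heights at intermediate places instead.

\mypara{Related work.}
Wang and Zhang~\cite{wz} consider several clustering objectives with centers on a given line, and Bhattacharya et al.~\cite{twolines} allow two lines. For unconstrained centers, the fine-grained complexity of Euclidean $k$-center has been studied by Blank et al.~\cite{blank}.

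The closest lower bound is that of Bringmann, K\"unnemann and Nusser~\cite{bkn}, who reduce $4$-OV to the discrete Fr\'echet distance under translation. We follow them in storing two indices, at two scales, in each real parameter. In their setting every part of the input sees the same translation, so the obstacle just described does not arise.

The heights of a line at equally spaced places form an arithmetic progression. This fact underlies the reductions of Gajentaan and Overmars~\cite{go} and their extension by Fischer~\cite{fischer}, and we use it as well. Reductions from formulas to polynomial-time problems were developed in~\cite{ahvw,ab}. We also use the evaluation order of Sethi and Ullman~\cite{su}, and the device of computing a value, using it and then uncomputing it, which is familiar from reversible computation~\cite{bennett}.

\section{Programs Made of Disks}

\subsection{The machine and its realization}

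Write $[D]=\{0,\dots,D-1\}$. A \emph{step function} of \emph{size} $s$ is given by integer \emph{thresholds} $\kappa_1<\dots<\kappa_{s-1}$ and \emph{values} $v_1<\dots<v_s$ that are multiples of $10$. It maps $t\in\R$ to $v_i$ if $\kappa_{i-1}\leq t<\kappa_i$, where $\kappa_0=-\infty$ and $\kappa_s=+\infty$.

A \emph{round} $(j,f,g)$ consists of an integer $j$, its \emph{station}, and two step functions. A \emph{program} is a nonempty list of rounds in which the station increases by $0$ or $1$ from each round to the next. The input of a program is an affine function $h\colon\R\to\R$. A \emph{run} starts with the register $z=0$ and, for each round in turn, sets
\[
 z\leftarrow g\bigl(f(z+h(j)+e)-h(j)+e'\bigr),
\]
where $e,e'\in[-1,1]$ are arbitrary errors that may differ from round to round. The run \emph{accepts} if $z\geq 0$ at the end.

\begin{lemma}\label{lem:compile}
Consider a list of $c$ programs with $r$ rounds in total, whose stations lie in $\{0,\dots,J\}$, $J\geq1$, and never decrease along the list. Let $Y$ be a positive integer such that all thresholds and values have absolute value at most $30Y$. Put $k=3r+c+2$. There are positive integers $w$ and $R=O(rY^4)$, and a set $P$ of clients, with the following properties, where $\ell_h$ denotes the line $y=h(x/R)\,w/R$.
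\begin{enumerate}
\item[(a)] If $h(0),h(J)\in[0,Y]$ and every run of every program on $h$ accepts, then $k$ disks of radius $R$ centered on $\ell_h$ cover $P$.
\item[(b)] If $k$ disks of radius $R+1/R$ centered on a line $\ell$ cover $P$, then $\ell=\ell_h$ for some $h$ with $|h|\leq 20Y$ on $[0,J]$, and every program has an accepting run on $h$.
\end{enumerate}
The number of clients is linear in the total size of the step functions. Their coordinates are multiples of $1/(2R)$ of magnitude $O(JR)$, each computable in time polynomial in $\log(JR)$.
\end{lemma}

\begin{proof}
Let $A$ be a large integer constant, and put
\[
 Z=30Y,\qquad w=AZ^2,\qquad W=AwZ,\qquad R=ArWZ .
\]
In this proof, the constants hidden in $O(\cdot)$ do not depend on $A$. The radius $\rho$ is $R$ in part (a) and $R+1/R$ in part (b).

\mypara{Guards.}
Let $\delta=4Yw/R$. Place a pair of clients $(x,\pm(R-\delta))$ at $x=-3R$, and another at $x=(J+3)R$. In part (a) we have $|h|\leq4Y$ on $[-3,J+3]$. So $\ell_h$ passes each pair at a height of absolute value at most $\delta$, and one disk per pair suffices.

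In part (b), the line $\ell$ comes within distance $\rho$ of all four guards, so it is not vertical. Let $\beta$ be its slope, and $y$ its height at either pair. Since $1/R\leq\delta$ and $\rho\leq2R$,
\[
 |y|+R-\delta\leq\rho\sqrt{1+\beta^2}\leq R+\delta+2R|\beta| .
\]
Thus $|y|\leq2\delta+2R|\beta|$. The pairs are at least $7R$ apart, so $7R|\beta|\leq4\delta+4R|\beta|$. It follows that $|y|\leq5\delta$.

In both parts, then, the line is some $\ell_h$ with $|h|\leq20Y$ on $[-3,J+3]$. In particular the slope of $h$ has absolute value at most $Z$. We identify the points of $\ell_h$ with their $x$-coordinates.

\mypara{Chords.}
For integers $a<b$ with $b-a<2R$, let $\gamma$ be $\sqrt{R^2-(b-a)^2/4}$, rounded to a multiple of $1/R$. Consider the client $((a+b)/2,\pm\gamma)$. A point $(x,y)$ is within distance $\rho$ of it if and only if
\begin{equation}\label{eq:disk}
 (x-a)(b-x)\pm2\gamma y-y^2+\theta\geq0,
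 \qquad\text{where }\theta=\rho^2-\gamma^2-(b-a)^2/4 .
\end{equation}
Here $|\theta|\leq6$, and $|y|\leq1$ on the part of $\ell_h$ between the guards. We use clients of three \emph{types} $\sigma\in\{+1,-1,0\}$.

A client of type $\sigma=\pm1$ has the sign $\sigma$ in \eqref{eq:disk} and satisfies $b-a=2w+O(Z)$. Moreover, $a$ and $b$ lie within $O(rW)$ of $jR$ for some station $j$. Evaluate \eqref{eq:disk} on $\ell_h$ at $x=a+t$ or at $x=b-t$, where $|t|\leq2Z$, and divide by $2w$. The result is
\[
 t\cdot\frac{b-a-t}{2w}+\sigma\,\frac{\gamma}{R}\,h(x/R)+O(1/w)
 =t+\sigma h(j)+O(1/A).
\]
For this estimate we used $Z^2/w=1/A$, $\gamma/R=1-O(w^2/R^2)$, and $h(x/R)=h(j)+O(rWZ/R)$.

A client of type $0$ has the sign $+$ and satisfies $b-a\geq W/2$. Evaluating \eqref{eq:disk} at the same points for $|t|\leq1$, and dividing by $b-a$, gives $t+O(wZ/W)=t+O(1/A)$.

In each case we have found a sign change near $a$ and another near $b$. A chord is an interval, so these are its endpoints. If $A$ is large enough, they differ by less than $1/2$ from
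\begin{equation}\label{eq:ends}
 a-\sigma h(j)\qquad\text{and}\qquad b+\sigma h(j).
\end{equation}

\mypara{Stages.}
Let $f$ be a step function of size $s$, and replace its infinite threshold by $\kappa_s=3Z$. A \emph{stage} for $f$ of type $\sigma$, from $u$ to $u'$, consists of the $s$ clients of type $\sigma$ with $(a,b)=(u+\kappa_i,\,u'+v_i)$, $1\leq i\leq s$.

The $i$th round of the whole list, say $(j,f,g)$ in the $p$th program, begins at $u_i=jR+(i+4p)W$. It has three stages:
\begin{itemize}
\item one of type $+1$ for $f$, from $u_i$ to $u_i+2w$;
\item one of type $-1$, from $u_i+2w$ to $u_i+4w$, for the function that rounds to the nearest value of $f$;
\item one of type $0$ for $g$, from $u_i+4w$ to $u_{i+1}$, or to $u_i+W$ if this is the last round of its program.
\end{itemize}
Each program has two more clients of type $0$. The \emph{initial} client has $(a,b)=(u-W,u)$, where $u$ is the beginning of its first stage. The \emph{final} client has $(a,b)=(u'-5,u'+W)$, where $u'$ is the end of its last stage. All clients meet the requirements of their types. The chords of different programs and of the two guard pairs occupy disjoint ranges of $x$, so their piercing numbers add up.

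\mypara{The sweep.}
Each stage has length at least $2w$, which is much larger than $Z$. Hence the right endpoints of the chords of a stage precede those of all later stages.

Consider a stage for $f$ of type $\sigma$, from $u$ to $u'$, in a round with station $j$. Suppose that the latest piercing point is within $1/2$ of $u+z+\sigma_0h(j)$. Here $|z|\leq Z$, and $\sigma_0$ is the type of the preceding stage or initial client. Put $t=z+(\sigma_0+\sigma)h(j)$, so that $|t|\leq2Z$.

By \eqref{eq:ends}, the point misses the $i$th chord if $\kappa_i\geq t+1$, and pierces it if $\kappa_i\leq t-1$. In particular it misses the last chord. If $i$ is the smallest index of a missed chord, then $\kappa_{i-1}<t+1$ and $\kappa_i>t-1$. Hence $v_i=f(t+e)$ for some $|e|\leq1$. Distinct values differ by at least $10$, so the sweep picks the right endpoint of this chord next. That point is within $1/2$ of $u'+f(t+e)+\sigma h(j)$, and it pierces all remaining chords of the stage.

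In the three stages of a round, $\sigma_0+\sigma$ equals $+1$, $0$ and $-1$. The middle stage returns its argument unchanged. Starting from the initial client, the sweep therefore performs a run of the program. It uses one point for the initial client and three per round. The last of these pierces the final chord if $z\geq0$, and misses it if $z\leq-10$.

Thus a program needs one additional point exactly when this run does not accept. Each guard pair needs at least one point, and exactly one in part (a). Both claims follow.
\end{proof}

\subsection{Reading two numbers from one height}

Fix positive integers $Q$ and $S$, and put
\[
 C=100S,\qquad G=10QC,\qquad B=10SG,\qquad Y=QB .
\]
A \emph{word} is a number $\word HL=HB+LC$ with $H,L\in[Q]$. All words lie in $[0,Y]$. There are $Q^2$ of them, but the next two lemmas process them with step functions whose size is only linear in $Q$. All thresholds and values will be at most $30Y$ in absolute value.

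\begin{lemma}[Test]\label{lem:test}
For every nonempty $V\subseteq[Q]$ and every station $j$, there is a program with two rounds at station $j$, of total size $O(Q)$, with the following properties. If $h(j)=\word HL$ with $H,L\in V$, then every run accepts. If $|h(j)|\leq20Y$ and some run accepts, then $|h(j)-\word HL|\leq3$ for some $H,L\in V$.
\end{lemma}

\begin{proof}
Let $f(t)$ be the largest number $HB\leq t+2$ with $H\in V$. Let $g(t)$ be the largest number $-LC\leq t+2$ with $L\in V$. Both functions return $-30Y$ if there is no such number. Let $g'(t)=0$ for $t\geq-B/2$, and $g'(t)=-10$ otherwise. The rounds are $(j,f,g)$ and $(j,f,g')$.

Write $\eta=h(j)$. If $\eta=\word HL$ with $H,L\in V$, then the four functions return $HB$, $-LC$, $HB$ and $0$, whatever the errors are.

Conversely, let $|\eta|\leq20Y$ and consider an accepting run. If some function returned $-30Y$, the next argument would be at most $-10Y+1$. Then every later function would return its smallest value, and the run would not accept. So the first three results are $HB$, $-LC$ and $H'B$ with $H,L,H'\in V$, and
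\[
 HB\leq\eta+3,\qquad -LC\leq HB-\eta+3,\qquad H'B\leq\eta-LC+3,\qquad H'B-\eta+1\geq-B/2 .
\]
The first and fourth inequalities give $H'\geq H$. The second and third then give $|\eta-\word HL|\leq3$.
\end{proof}

We say that the machine is in \emph{state} $s$ if $z=sG$, where $s$ is an integer with $|s|\leq S$.

\begin{lemma}[Update]\label{lem:update}
Let $\alpha,\beta\colon[Q]\to\{-S,\dots,S\}$ be arbitrary, and let $\varphi\colon\Z\to\{-S,\dots,S\}$ be nondecreasing. For every station $j$ there are two rounds at station $j$, of total size $\Theta(QS)$, with the following property. If $|h(j)-\word HL|\leq3$, then every run of these rounds takes state $s$ to state $\varphi(s+\alpha(H)+\beta(L))$.
\end{lemma}

\begin{proof}
We define each step function by its values at finitely many \emph{keys}, and evaluate it at the key nearest to the argument. The rounds are $(j,f_1,g_1)$ and $(j,f_2,g_2)$, where, for all $H,L\in[Q]$,
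\[
\begin{array}{lll}
 f_1\colon & HB+sG\ \mapsto\ HB+10(s+\alpha(H)) & \text{for }|s|\leq S,\\[2pt]
 g_1\colon & -LC+10s\ \mapsto\ -LC+10(s+\beta(L)) & \text{for }|s|\leq2S,\\[2pt]
 f_2\colon & HB+10s\ \mapsto\ HB+\varphi(s)G & \text{for }|s|\leq3S,\\[2pt]
 g_2\colon & sG\ \mapsto\ sG & \text{for }|s|\leq S.
\end{array}
\]
Each function is nondecreasing in $s$ for fixed $H$ or $L$. By the choice of $B$ and $C$, the keys belonging to different $H$, or to different $L$, lie in disjoint ranges. The same is true of the values, and the ranges appear in the same order. So all four are step functions.

Put $s'=s+\alpha(H)$ and $s''=s'+\beta(L)$. Up to an error of at most $4$, the successive arguments are
\[
 HB+sG+LC,\qquad -LC+10s',\qquad HB+10s'',\qquad \varphi(s'')G-LC .
\]
The keys of $g_1$ and $f_2$ are at least $10$ apart. Those of $f_1$ and $g_2$ are at least $G$ apart, and $LC+4<G/2$. Hence the intended key is selected each time.
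\end{proof}

\subsection{Evaluating formulas}

A \emph{$(T,D)$-formula} is a binary tree of AND and OR gates over variables $x_1,\dots,x_T\in[D]$. Each leaf is a condition $x_i\in U$, with $U\subseteq[D]$ given by a table.

Both of our source problems are special cases. A Boolean formula in $N$ variables becomes a $(T,2^{\lceil N/T\rceil})$-formula with the same number of leaves, once its variables are grouped into $T$ blocks. An instance of $T$-OV in dimension $m$ becomes a $(T,D)$-formula with $Tm$ leaves, namely an AND over the coordinates of an OR over the lists.

\begin{lemma}\label{lem:stack}
The $m$ leaves of a formula can be ordered, and nondecreasing maps $\psi_1,\dots,\psi_m\colon\Z\to\{-1,\dots,2m\}$ can be chosen, so that the following holds. Let $b_i\in\{0,1\}$ be the truth value of the $i$th leaf, and put $s_0=0$ and $s_i=\psi_i(s_{i-1}+b_i)$. Then $0\leq s_{i-1}<2m$ for $1\leq i\leq m$. Moreover, $s_m=0$ if the formula is true, and $s_m=-1$ otherwise.
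\end{lemma}

\begin{proof}
Evaluate the formula in postfix order with a stack of bits, always starting with the subtree that has more leaves. By induction, the stack never holds more than $\lfloor\log_2m\rfloor+1$ bits. Read it as a binary number $s<2m$, with the top of the stack as the least significant bit.

Pushing a bit $b$ maps $s$ to $2s+b$. A gate maps $s$ to $2\lfloor s/4\rfloor+b$. Here $b=1$ exactly when $s\bmod4=3$ in the case of AND, and exactly when $s\bmod4\neq0$ in the case of OR. Both gate maps are nondecreasing.

Let $\psi_i$ apply the gates that directly follow the $i$th leaf. It then doubles the result if $i<m$, and subtracts $1$ if $i=m$. Finally, truncate $\psi_i$ to the stated range.
\end{proof}

An instance $(P,k,R)$ \emph{represents} a formula if two conditions hold. When the formula is satisfiable, $P$ can be covered by $k$ disks of radius $R$ centered on a line allowed in the scenario. When it is not, $P$ cannot be covered by $k$ such disks of radius $R+1/R$.

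The instances below have $n=\Omega(QS)$ clients and $Y=O(Q^2S^2)$, so $R=n^{O(1)}$. Scaling by $2R$ gives them integer coordinates of $O(\log n)$ bits, and they can be written down in $n\log^{O(1)}n$ time. For a suitable absolute constant $c$, a $(1+n^{-c})$-approximation of the optimal radius decides satisfiability.

\section{Scenario (1): The Line Is Horizontal}

A horizontal line has the same height everywhere, so a single word can serve all the leaves.

\begin{lemma}\label{lem:hor}
In scenario (1), a $(2,D)$-formula with $m$ leaves is represented by an instance with $n=O(m^2D)$ clients and $k=6m+10$.
\end{lemma}

\begin{proof}
Take $Q=D$, $S=2m$ and $J=1$. We use two programs, both at station $0$. The first is the test of Lemma~\ref{lem:test} with $V=[D]$. The second has one update for each leaf, in the order of Lemma~\ref{lem:stack}, with $\varphi=\psi_i$ for the $i$th leaf. If this leaf is $x_1\in U$, then $\alpha$ is the indicator function of $U$ and $\beta=0$. If it is $x_2\in U$, the roles of $\alpha$ and $\beta$ are exchanged.

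Whenever $|h(0)-\word{x_1}{x_2}|\leq3$, every run of the second program passes through the states $s_1,\dots,s_m$. It therefore accepts if and only if $(x_1,x_2)$ satisfies the formula.

Apply Lemma~\ref{lem:compile} with $r=2m+2$ and $c=2$. A satisfying pair gives a cover on the horizontal line with $h\equiv\word{x_1}{x_2}$. Conversely, a cover of radius $R+1/R$ gives accepting runs of both programs. The first shows that $h(0)$ is within $3$ of a word, and the second shows that this word satisfies the formula.
\end{proof}

Taking $D=2^{\lceil N/2\rceil}$ for Boolean formulas, we obtain:

\begin{theorem}\label{thm:hor}
Suppose that the aligned $k$-center problem for horizontal lines can be solved in $O(n^{2-\eps})$ time, where $0<\eps<1$. Then satisfiability of Boolean formulas with $N$ variables and $m$ leaves can be decided in time $2^{(1-\eps/2)N}m^{O(1)}$, and $2$-OV can be solved in time $D^{2-\eps}m^{O(1)}$.
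\end{theorem}

\section{Scenario (2): The Line Has Any Orientation}

\subsection{The number of feasible lines}

Call a line \emph{feasible} for $(P,k,R)$ if $k$ disks of radius $R$ centered on it cover $P$. The decision procedure of~\cite{brass} examines $O(n^4)$ candidate lines. A procedure that visits every component of the feasible set cannot examine asymptotically fewer.

\begin{theorem}\label{thm:comp}
For $k=16$ and arbitrarily large $n$, there are instances with $n$ clients whose feasible lines form $\Omega(n^4)$ connected components.
\end{theorem}

\begin{proof}
Take $S=J=1$, and apply Lemma~\ref{lem:compile} to two tests with $V=[Q]$, at stations $0$ and $1$. Then $n=O(Q)$ and $k=16$. The line $\ell_h$ is feasible whenever $h(0)$ and $h(1)$ are words. Every feasible line has both heights within $3$ of words. Distinct words differ by at least $100$, so there are at least $Q^4$ components.
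\end{proof}

\subsection{A hardness result}

We now make the feasible lines correspond to satisfying assignments. The words at stations $0$ and $J$ each hold half of the variables, written as digits. The words at the stations in between hold linear combinations of these digits, and any two consecutive stations determine every variable.

\begin{lemma}\label{lem:any}
Let $T$ be a multiple of $4$. In scenario (2), a $(T,D)$-formula with $m$ leaves is represented by an instance with $n=O(m^4D\,(5mD)^{T/4})$ clients and $k=24m+17$.
\end{lemma}

\begin{proof}
Put
\[
 t=T/4,\qquad J=4m+1,\qquad E=JD,\qquad Q=E^t,\qquad M=2m,\qquad S=3MJ^2D .
\]
For a vector $v\in[E]^t$, let $\overline{v}\in[Q]$ be the number whose digits in base $E$ are the entries of $v$. Write an assignment as four vectors $a,a',b,b'\in[D]^t$. Say that $h$ \emph{encodes} it if
\[
 \bigl|h(0)-\word{\overline{Ja}}{\overline{Ja'}}\bigr|\leq3
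 \qquad\text{and}\qquad
 \bigl|h(J)-\word{\overline{Jb}}{\overline{Jb'}}\bigr|\leq3 .
\]
We use three programs. The first and the last are tests at stations $0$ and $J$, with $V=\{\overline{Jv}:v\in[D]^t\}$. The \emph{main} program performs one update at each of the stations $1,\dots,4m$.

\mypara{Recovering a variable.}
Suppose that $h$ encodes $(a,a',b,b')$. For $0\leq j\leq J$, put
\[
 d_j=(J-j)a+jb,\qquad d'_j=(J-j)a'+jb' .
\]
These vectors lie in $[E]^t$, so no carries occur. Since $h(j)$ is a convex combination of $h(0)$ and $h(J)$, it is within $3$ of the word $\word{\overline{d_j}}{\overline{d'_j}}$. Thus Lemma~\ref{lem:update} applies at every station. For $0\leq j<J$ we have
\[
 Ja=(j+1)\,d_j-j\,d_{j+1},\qquad
 Jb=(J-j)\,d_{j+1}-(J-j-1)\,d_j ,
\]
and the same identities hold for the primed vectors.

So for any variable $x$ and any $j<J$, we can write $Jx=\lambda\xi+\lambda'\xi'$. Here $\xi$ and $\xi'$ are specified digits of the words at stations $j$ and $j+1$. The integers $\lambda,\lambda'$ do not depend on the assignment, and $|\lambda|,|\lambda'|\leq J$. A multiple of a digit is a function of $H$ alone or of $L$ alone. Hence two updates, at stations $j$ and $j+1$, can add $MJx$ to the state, or subtract it.

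\mypara{Processing a leaf.}
Order the leaves as in Lemma~\ref{lem:stack}. Let the $i$th leaf be $x\in U$, and suppose that the state is $s_{i-1}\in[M]$. This leaf uses stations $4i-3,\dots,4i$.

The first two updates add $MJx$. In the first, $\varphi$ is the identity. In the second,
\[
 \varphi(s)=
 \begin{cases}
  s+1&\text{if }\lfloor s/(MJ)\rfloor\in U,\\
  s&\text{otherwise.}
 \end{cases}
\]
This map is nondecreasing on $\Z$, and it takes $MJx+s_{i-1}$ to $MJx+s_{i-1}+b_i$. The last two updates subtract $MJx$ again. In the third, $\varphi$ is the identity, and in the fourth it is $\psi_i$. The resulting state is $s_i$.

Each summand has absolute value at most $MJE=MJ^2D$. So all intermediate states have absolute value at most $MJD+M+MJ^2D\leq S$, and truncating the maps $\varphi$ to $[-S,S]$ does not affect the computation. We conclude that, if $h$ encodes an assignment, every run of the main program accepts when the assignment satisfies the formula, and no run accepts when it does not.

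\mypara{The instance.}
Apply Lemma~\ref{lem:compile} with $r=8m+4$ and $c=3$. This gives $k=24m+17$ and $n=O(mQS)$, which is within the stated bound because $J\leq5m$.

Given a satisfying assignment, let $h$ take exactly the two encoding words at $0$ and $J$. Every run of all three programs accepts, so there is a cover of radius $R$. Conversely, a cover of radius $R+1/R$ gives a function $h$ on which each program has an accepting run. By Lemma~\ref{lem:test}, $h$ encodes an assignment. The accepting run of the main program shows that this assignment satisfies the formula.
\end{proof}

\begin{theorem}\label{thm:any}
Suppose that the aligned $k$-center problem for arbitrary lines can be solved in $O(n^{4-\eps})$ time, where $0<\eps<1$. Then satisfiability of Boolean formulas with $N$ variables and $m$ leaves, $2\leq m\leq2^N$, can be decided in time
\[
 2^{(1-\eps/4)N+O(\sqrt{N\log m})} .
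\]
Moreover, $T$-OV can be solved in time $D^{T-\eps}m^{O(1)}$ for every fixed $T\geq16/\eps$ that is a multiple of $4$.
\end{theorem}

\begin{proof}
For Boolean formulas, take $T=4\lceil\sqrt{N/\log_2m}\,\rceil$ and $D=2^{\lceil N/T\rceil}$. By Lemma~\ref{lem:any},
\[
 \log_2n\leq\frac T4\Bigl(\frac NT+1+\log_25m\Bigr)+\frac NT+4\log_2m+O(1)
 =\frac N4+O\bigl(\sqrt{N\log m}\bigr).
\]
For $T$-OV we get $n=D^{T/4+1}m^{O(1)}$, and $(T/4+1)(4-\eps)\leq T-\eps$ when $T\geq16/\eps$.
\end{proof}

Since $\sqrt{N\log m}=o(N)$ for $m=2^{o(N)}$, such an algorithm would refute both of our assumptions.

\subsection{Higher dimensions}

A line in $\R^d$ has $d-1$ heights at each station, and each of them can hold a word.

\begin{theorem}\label{thm:dim}
Fix $d\geq2$ and $\eps>0$, and consider covering $n$ points of $\R^d$ by $k$ congruent balls centered on a line. Under either the Formula-SAT hypothesis or the OV hypotheses, the optimal radius cannot be computed in $O(n^{2(d-1)-\eps})$ time for a line of prescribed direction, nor in $O(n^{4(d-1)-\eps})$ time for an arbitrary line.
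\end{theorem}

\begin{proof}
Constants may now depend on $d$. Write points as $(x,y)$ with $y\in\R^{d-1}$, and let $h$ take values in $\R^{d-1}$. Each round names a coordinate $\nu$ and reads $h_\nu(j)$. Its clients are placed at $((a+b)/2,\pm\gamma e_\nu)$, where $e_\nu$ is the $\nu$th unit vector. The initial and final clients of a program may use any coordinate. In \eqref{eq:disk}, the terms $\pm2\gamma y-y^2$ become $\pm2\gamma y_\nu-\|y\|^2$. The analysis of chords and of the sweep is unchanged.

For the guards, put $\delta=d(1+4d)Yw/R$. Place the $2(d-1)$ clients $(x,\pm(R-\delta)e_\nu)$ at each of $x=-4dR$ and $x=(J+4d)R$. If all coordinates of $h(0)$ and $h(J)$ lie in $[0,Y]$, then $\ell_h$ has $\|y\|\leq\delta$ at both places. So one ball covers each group.

Conversely, a line within distance $\rho\leq R+1/R$ of all guards is a graph over the $x$-axis, say with slope vector $\beta$. Let $y$ be its height at one group. A point of the line within distance $\rho$ of a guard differs from it by at most $\rho$ in the coordinate $x$. Hence
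\[
 \|y\mp(R-\delta)e_\nu\|\leq\rho+\rho\|\beta\|,
 \qquad\text{and so}\qquad
 |y_\nu|\leq2\delta+2R\|\beta\|\quad\text{for all }\nu .
\]
Comparing the two groups gives $8dR\|\beta\|\leq2d(2\delta+2R\|\beta\|)$. Thus $R\|\beta\|\leq\delta$ and $|y_\nu|\leq4\delta$. All heights $h_\nu$ are therefore $O(Y)$ between the guards. Lemmas~\ref{lem:compile} and~\ref{lem:test} hold with the constants $20$ and $30$ enlarged accordingly.

Now divide the variables evenly among the $d-1$ coordinates. Repeat the tests for each coordinate, and let each leaf read the coordinate that holds its variable. For lines parallel to the $x$-axis, the proof of Lemma~\ref{lem:hor} represents a $(2(d-1),D)$-formula with $O(m^2D)$ clients. For arbitrary lines and $T$ a multiple of $4(d-1)$, the proof of Lemma~\ref{lem:any} represents a $(T,D)$-formula with $O(m^4D\,(5mD)^{T/(4(d-1))})$ clients. The calculations for Theorems~\ref{thm:hor} and~\ref{thm:any}, with $2$ and $4$ replaced by $2(d-1)$ and $4(d-1)$, complete the proof.
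\end{proof}

\end{document}
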